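\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
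\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}

\begin{document}
\title[Versal deformations of determinantal singularities]{Versal deformations of determinantal singularities and the Hilbert scheme at obstructed determinantal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a smooth factor, the versal base space of every normal surface singularity in $5$-space defined by the $2\times2$ minors of a $2\times4$ matrix, and of every isolated threefold singularity in $7$-space defined by the $2\times2$ minors of a $3\times3$ matrix. It is the spectrum of the symmetric algebra of an explicit module, and the determinantal deformations form its zero section. The graded version gives local equations of the Hilbert scheme at all locally complete intersection curves in $\PP^4$ and surfaces in $\PP^6$ of these two types. These results follow from a theorem which applies to every Gorenstein singularity of codimension four, and to every generically Gorenstein Cohen--Macaulay singularity of codimension three with at most six equations. Deforming such a singularity is smoothly equivalent to perturbing one block of a syzygy matrix arbitrarily and lifting one cohomology class. The ground field has characteristic zero.
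\end{abstract}

\maketitle

\section{Introduction}

The basic question in the deformation theory of a determinantal scheme $X$ is how its deformations compare with those of its matrix. In codimension two every deformation comes from the matrix, and the Hilbert scheme is smooth at $X$ if $\dim X\ge1$ (Ellingsrud \cite{E}). Kleppe \cite{K} extended this to maximal minors in any codimension, for projective schemes of dimension at least two satisfying a depth condition. See \cite{KM} for smaller minors. He also pointed to determinantal singularities as a field of application, and observed that the Hilbert scheme is often singular at determinantal schemes of codimension greater than two.

For projective curves, and likewise for surface singularities, the matrix no longer accounts for all deformations. Pinkham's example \cite{P} shows this. The cone over the rational normal quartic is given by a $2\times4$ matrix, and its base space is the union of a $3$-space and a line. For square matrices the same happens one dimension higher. The cone over the del Pezzo surface of degree six is given by a $3\times3$ matrix, and its base space is the union of a plane and a line \cite{A}. De Jong and van Straten \cite{JS} extended Pinkham's computation to all rational quadruple points. To our knowledge there has been no description of the base space, or of the Hilbert scheme, for matrices of these sizes with arbitrary entries.

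In this paper we give one. Let $\cA$ be a $2\times4$ matrix over $R=k[[x_1,\dots,x_5]]$, or a $3\times3$ matrix over $R=k[[x_1,\dots,x_7]]$, whose $2\times2$ minors define an isolated singularity of the expected dimension. Let $\cA_S$ be a versal perturbation of the list of entries, over a power series ring $S$. We show that the versal base space of the singularity is, up to a smooth factor,
\begin{equation}\label{intro1}
\Spec\Sym_S(D),\qquad D=(R\,\widehat\otimes\,S)/I_1(\cA_S),
\end{equation}
and that the determinantal deformations correspond to the zero section (Theorem~\ref{local}). In particular the singularity type of the base space depends only on the ideal $I_1(\cA)$ generated by the entries. When this is the maximal ideal we recover the two classical examples, and curvilinear ideals give the spaces of \cite{JS}. We make no assumption of rationality or homogeneity, and the multiplicity is arbitrary.

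Now let $\cA$ be homogeneous and define a locally complete intersection curve $X\subset\PP^4$, resp.\ surface $X\subset\PP^6$. Let $\Delta$ be the sum of the degrees of the entries, and put $\sigma=\Delta/2-5$, resp.\ $\sigma=2\Delta/3-7$. Up to a smooth factor, the Hilbert scheme at $(X)$ is the scheme
\begin{equation}\label{intro2}
\{((g_{ij}),u)\mid u\in R_\sigma^*,\ \ u(g_{ij}R_{\sigma-\deg g_{ij}})=0\ \text{ for all } i,j\}
\end{equation}
at $(\cA,0)$, where $(g_{ij})$ runs through the matrices with the same degrees as $\cA$ (Theorem~\ref{hilb}). So bilinear equations describe all branches of the Hilbert scheme through $(X)$, with their scheme structure.

Both results come from Theorem~\ref{main}, which is not restricted to determinantal ideals. It concerns Gorenstein ideals of codimension four, with any number of generators, and Cohen--Macaulay ideals of codimension three with at most six generators, of any type. We single out a block $\varphi$ of one differential in a free resolution, and attach to the resolution a class $\eta$ in a cohomology group depending only on $\varphi$. The theorem says that deforming the ideal is smoothly equivalent to deforming the pair $(\varphi,\eta)$, where no flatness condition is put on $\varphi$. For every isolated Gorenstein singularity of codimension four and dimension one, two or three, this gives a model of the base space similar to \eqref{intro1} (Corollary~\ref{isolated}).

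As in \cite{K}, the strategy is to transfer the problem to a matrix that can be perturbed freely, but the transfer is of a different kind. Cancelling $\varphi$ from the resolution leaves a complex of vector bundles of small rank, and such complexes are governed by the groups $E_6$, $E_7$ and $E_8$. The connection between these groups and free resolutions is due to Weyman \cite{W}. The complexes of Section~\ref{groups}, and the idea of extending group elements from the locus where a resolution is split exact, come from the work of Sam, Ni, Guerrieri and Weyman \cite{SW,NW,GNW}. For codimension four see Reid \cite{R} and Chmiel, Guerrieri, Ni and Weyman \cite{CGNW}. In those papers the finite dimensional groups serve to study ideals with small Betti numbers. Here we apply them to complexes of vector bundles, which brings in the obstructed cases. The deformations are then described by torsors under a unipotent group, and the main point is that only the abelianization of this group contributes obstructions.

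The method does not settle the problem for all determinantal schemes. We obtain no equations for maximal minors of $t\times(t+2)$ matrices with $t\ge3$, nor for maximal minors in higher codimension.

\medskip
{\bf Notation:} The field $k$ is algebraically closed of characteristic zero. The ring $R$ is a power series ring or a polynomial ring over $k$, and $\fm$ is the ideal of the variables. We write $T$ for an artinian local $k$-algebra with residue field $k$, and a subscript $T$ denotes base change or a lifting to $T$. A surjection $T\to\overline T$ is \emph{small} if its kernel is a one-dimensional space $k\epsilon$. For $A=R/I$, the functor of flat deformations $A_T=R_T/I_T$ is $\Def_{A/R}$. The ideal of $j\times j$ minors of a matrix is $I_j(-)$, and $*$ denotes duals and transposes.

\section{Background}

We consider functors of artinian rings with a single point over $k$, and smooth morphisms in the sense of \cite{S}. Two functors are \emph{smoothly equivalent} if a third one maps smoothly to both. Fibre products show that this is an equivalence relation. The next lemma explains the phrase ``up to a smooth factor''.

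\begin{lemma}\label{equiv}
If the functors pro-represented by two complete noetherian local $k$-algebras $B_1,B_2$ are smoothly equivalent, then $B_1[[y_1,\dots,y_a]]\simeq B_2[[z_1,\dots,z_b]]$ for some $a,b$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ map smoothly to both. Lift the tautological point of $B_2$ over $T_0=B_2/\fm_{B_2}^2$ to $\xi\in\mathcal G(T_0)$. Extend the induced map $B_1\to T_0$ to a surjection $B=B_1[[y_1,\dots,y_a]]\to T_0$. By smoothness over $B_1$, the element $\xi$ lifts compatibly to all $B/\fm_B^j$, $j\ge2$. We get a map $B_2\to B$ which is injective on cotangent spaces.

Let $T\to\overline T$ be small, and let $B\to\overline T$ and a lifting of $B_2\to\overline T$ be given. The induced element of $\mathcal G(\overline T)$ then lifts to $T$. Hence so does $B_1\to\overline T$, and so does $B\to\overline T$. Adding a suitable tangent vector of $B$ makes this lifting agree with the given one on $B_2$. Thus $B_2\to B$ is smooth.
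\end{proof}

\begin{definition}\label{marked}
A \emph{marked resolution} of $A=R/I$ is a free resolution $F_\bullet$ with fixed bases, not necessarily minimal, of one of the following two kinds.

(C) The ideal $I$ has height $3$, and $F_\bullet$ is
$$0\to R^2\oplus R^m\xrightarrow{d_3}R^{m+7}\xrightarrow{d_2}R^6\xrightarrow{d_1}R .$$
We put $\varphi=d_3|_{R^m}$, $n=7$, $p=3$, and we require $\hgt I_m(\varphi)\ge4$.

(G) The ideal $I$ has height $4$, and $F_\bullet$ is
$$0\to R\xrightarrow{d_1^*}(R^{m+n})^*\xrightarrow{d_2^*}(W\otimes R)\oplus R^m\oplus(R^m)^*\xrightarrow{d_2}R^{m+n}\xrightarrow{d_1}R .$$
Here $n\in\{6,7,8\}$, $W$ is a nondegenerate quadratic space of dimension $2n-2$, and $R^m\oplus(R^m)^*$ has the hyperbolic form. We put $\varphi=d_2|_{R^m}$, $p=n-3$, and we require $\hgt I_m(\varphi)\ge n-2$.

We denote by $\Res(T)$ the set of complexes over $R_T$ of the same shape which lift $F_\bullet$.
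\end{definition}

\begin{lemma}\label{exist}
Let $R$ be a power series ring.

{\rm(i)} Let $A$ be Cohen--Macaulay of codimension $3$, defined by at most six equations. If $A$ is generically Gorenstein, it has a marked resolution {\rm(C)}. If $A$ is Gorenstein in codimension one, we can achieve $\hgt I_m(\varphi)\ge5$.

{\rm(ii)} Let $A$ be Gorenstein of codimension $4$, and let $h'\ge4$ be the codimension in $\Spec R$ of the locus where $A$ is not a complete intersection. For each $n\in\{6,7,8\}$ there is a resolution of shape {\rm(G)} with $\hgt I_m(\varphi)\ge\min\{n-1,h'\}$. In particular $A$ always has a marked resolution with $n=6$.
\end{lemma}

\begin{proof}
(i) Adding trivial summands to the minimal resolution gives the required ranks. Then $\coker\varphi^*$ is the canonical module of $A$ modulo two of its generators. By prime avoidance, two general $k$-linear combinations of the generators will do.

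(ii) The minimal resolution is self-dual with a symmetric form in the middle \cite{BE,R}. This form is split, since $R$ is complete and $k=\overline k$. Adding trivial self-dual summands, we may assume that there are $m+n$ generators with $m\ge0$. We must choose an isotropic $m$-plane in $k^{2(m+n-1)}$.

Off $V(I)$ the kernel of $d_2$ is maximal isotropic, and the $m$-planes meeting it nontrivially have codimension at least $n-1$. Where $A$ is a complete intersection, $d_2$ has rank $m+n-4$, and this codimension is at least $n-3$. So the bad pairs have codimension at least $\min\{n-1,h'\}$ in the product of $\Spec R$ and an open cell of the isotropic Grassmannian. Specializing the coordinates of the cell one at a time to general elements of $k$ preserves this bound.
\end{proof}

\begin{lemma}\label{res}
The map $\Res\to\Def_{A/R}$ is smooth. Two elements of $\Res(T)$ with the same image differ by a change of bases lifting the identity, which in case {\rm(G)} respects the duality.
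\end{lemma}

\begin{proof}
Without the duality this is standard. A complex lifting $F_\bullet$ resolves a flat deformation. A resolution of $A_{\overline T}$ lifts to one of $A_T$, and two such liftings are isomorphic by a map which is the identity over $\overline T$.

In case (G), lift a self-dual resolution over $\overline T$ to any resolution $F_T$ of $A_T$. The dual complex $F_T^*$ is another lifting. It resolves a flat cyclic module killed by $I_T$, which must be $A_T$. So there is an isomorphism $\theta:F_T\to F_T^*$ lifting the identity, and we replace it by $(\theta+\theta^*)/2$. Changing bases by $\theta_3$, $\theta_4$ and the unipotent square root of $\theta_2$ makes $F_T$ self-dual. Finally, if $\theta$ is an isomorphism of self-dual liftings which lifts the identity, then $\theta(\theta^*\theta)^{-1/2}$ respects the duality.
\end{proof}

In both cases $\varphi$ is a map $R^m\to R^{m+n}$. Put $h=\hgt I_m(\varphi)\ge4$ and $U=\Spec R\setminus V(I_m(\varphi))$. Then
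\begin{equation}\label{depth}
H^0(U_T,\cO)=R_T,\qquad H^i(U_T,\cO)=0\quad\text{for }1\le i\le h-2 .
\end{equation}
For any lifting $\varphi_T$ of $\varphi$, let $\cF_T$ be the cokernel of $\varphi_T$ on $U_T$. It is a vector bundle of rank $n$, and the bases trivialize its determinant. We also put $Q_T=\coker\varphi_T^*$.

\begin{lemma}\label{coh}
{\rm(i)} We have $H^2(U,\cF^*)=0$, and $H^i(U_T,\wedge^j\cF_T)=0$ if $i\ge1$ and $i+j\le h-2$.

{\rm(ii)} If $h\ge p+2$, then
$$H^1(U_T,\wedge^p\cF_T)=\Hom_{R_T}\bigl(\Sym^pQ_T,\,H^{p+1}(U,\cO)\otimes T\bigr).$$
If $\dim R=p+2$ and $Q$ is supported at $\fm$, this group is $\Hom_T(\Sym^pQ_T,T)$.

{\rm(iii)} If $m=1$, then $H^1(U_T,\wedge^p\cF_T)$ is the Koszul homology $H_{n-p-1}$ of the entries of $\varphi_T$.

The identifications are functorial in $T$.
\end{lemma}

\begin{proof}
We use \eqref{depth} and the exact sequences $0\to\cF^*\to\cO^{m+n}\to\cO^m\to0$ and
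$$0\to\Sym^j\cO^m\to\Sym^{j-1}\cO^m\otimes\cO^{m+n}\to\dots\to\wedge^j\cO^{m+n}\to\wedge^j\cF_T\to0 .$$
They give (i). For $j=p$ and $h\ge p+2$, the second sequence identifies $H^1(\wedge^p\cF_T)$ with the kernel of the map that its first arrow induces on $H^{p+1}$. The transpose of that arrow presents $\Sym^pQ_T$. This and local duality give (ii).

If $m=1$, then $\mathcal Z_j=\wedge^j\cF_T^*$ is the sheaf of Koszul $j$-cycles, and $\wedge^p\cF_T=\mathcal Z_{n-p}$. So (iii) follows from $0\to\mathcal Z_{n-p}\to\wedge^{n-p}\cO^{n+1}\to\mathcal Z_{n-p-1}\to0$.
\end{proof}

Cancelling $\varphi_T$ from $F_T\in\Res(T)$, and also $\varphi_T^*$ in case (G), we get the \emph{reduced complex} on $U_T$:
\begin{equation}\label{red}
\begin{array}{ll}
\text{(C)}&0\to\cO^2\xrightarrow{d_3}\cF_T\xrightarrow{d_2}\cO^6\xrightarrow{d_1}\cO\to0,\\[3pt]
\text{(G)}&0\to\cO\xrightarrow{d_1^*}\cF_T^*\xrightarrow{d_2^*}W\otimes\cO\xrightarrow{d_2}\cF_T\xrightarrow{d_1}\cO\to0 .
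\end{array}
\end{equation}
It is exact on $U^\circ=U\setminus V(I)$. The complement of $U^\circ$ in $\Spec R$ has codimension at least $3$. We put $\cE_T=\cF_T$ in case (C) and $\cE_T=\cF_T^*$ in case (G). In both cases $\wedge^3\cE_T=\wedge^p\cF_T$.

\section{Exact complexes and the groups $E_6$, $E_7$, $E_8$}\label{groups}

In this section we attach a cohomology class to a reduced complex. Let $G_0$ be the simply connected group of type $E_n$. We number the simple roots $\alpha_i$ and the fundamental weights $\omega_i$ as in \cite{B}. Thus $1,3,4,\dots,n$ is a chain, and $2$ is joined to $4$. Put
$$a=3,\quad G=G_0\times\mathbb G_m\quad\text{in case (C)},\qquad a=1,\quad G=G_0\quad\text{in case (G)}.$$
Let $P=L\ltimes N\subset G$ be the standard maximal parabolic subgroup of the node $2$. Let $P'=L'\ltimes N'$ be the opposite of the standard maximal parabolic subgroup of the node $a$. The set $G^\circ=P'P$ is open in $G$.

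Let $V_i$ be the representation of $G_0$ with highest weight $\omega_i$. The invariants $V_i^N$ and the coinvariants $(V_i)_{N'}$ are the irreducible representations of $L$ and of $L'$ with highest weight $\omega_i$. For $g\in G$ we consider
$$\Phi_i(g):V_i^N\hookrightarrow V_i\xrightarrow{\ g\ }V_i\twoheadrightarrow(V_i)_{N'} .$$
In case (C) we let the factor $\mathbb G_m$ act by scalars on $V_2$ and trivially on the other $V_i$. The space $E=V_n^N$ has dimension $n$, and $[L,L]=\SL(E)$. As representations of $\SL(E)$ we have $V_1^N=E^*$ and $V_2^N=k$. The weights of $E$, in decreasing order, are
\begin{equation}\label{weights}
\omega_n,\ \ \omega_{n-1}-\omega_n,\ \dots,\ \omega_4-\omega_5,\ \ \omega_2+\omega_3-\omega_4,\ \ \omega_1+\omega_2-\omega_3,\ \ \omega_2-\omega_1 .
\end{equation}

In case (C) we have $[L',L']=\SL_2\times\SL_6$. The coinvariants of $V_1,V_7,V_2$ are $(k^2)^*,k^6,(k^6)^*$. We define
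$$\Phi(g):\qquad 0\to k^2\xrightarrow{\Phi_1(g)^*}E\xrightarrow{\Phi_7(g)}k^6\xrightarrow{\Phi_2(g)^*}k\to0 .$$
In case (G) we have $[L',L']=\mathrm{Spin}(W)$. The coinvariants of $V_1,V_n$ are $k,W$. We define
$$\Phi(g):\qquad 0\to k\xrightarrow{\Phi_1(g)^*}E\xrightarrow{\Phi_n(g)}W\xrightarrow{\Phi_n(g)^*}E^*\xrightarrow{\Phi_1(g)}k\to0 .$$

The map $\Phi$ is invariant under $N'$ on the left and $N$ on the right. The derived groups of $L'$ and $L$ act by changes of bases, and their centres act by rescaling the differentials.

Put $M=L\cap L'$. The map $\Phi_i(1)$ is the identity on the $M$-module generated by the highest weight vector, and is zero on the other weight spaces. In case (C) these modules have dimensions $2,5,1$ for $i=1,7,2$. In case (G) they have dimensions $1,n-1$ for $i=1,n$. In that case the image of $\Phi_n(1)$ is isotropic, because it is an irreducible $\SL_{n-1}$-module which is not self-dual. Since duality exchanges highest and lowest weights, $\Phi(1)$ is an exact complex. Hence $\Phi(g)$ is an exact complex for $g\in G^\circ$, and a complex for all $g$.

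Let $\cX$ be the variety of exact complexes of the displayed shape. In case (G) we take only those for which the image of $E$ lies in the same family of maximal isotropic subspaces as for $\Phi(1)$. We choose the identification of $(V_n)_{N'}$ with $W$ so that this is the family occurring in \eqref{red} on the connected set $U^\circ$. Let $\mu$ be trivial in case (C), and the kernel of $\mathrm{Spin}(W)\to\SO(W)$ in case (G). Put $N''=\mu N'$.

\begin{lemma}\label{torsor}
The map $\Phi:G^\circ\to\cX$ is a principal bundle under $N''\times N$.
\end{lemma}

\begin{proof}
We first show that the fibre through $1$ is $N''N$. Suppose $\Phi(l'l)=\Phi(1)$ with $l'\in L'$ and $l\in L$. Then $l$ preserves the kernel of $\Phi_n(1)$, so $l\in L\cap P'=M(L\cap N')$. Similarly $l'$ preserves its image, so $l'\in L'\cap P=(L'\cap N)M$. Therefore $l'l\in N'MN$.

It remains to find the kernel of the action of $M$ on the $M$-modules above. Their weights in case (C) are the first five of \eqref{weights}, the weights $\omega_1$ and $\omega_3-\omega_1$, and the sum of $\omega_2$ and the character of $\mathbb G_m$. These generate the character lattice. In case (G) they are $\omega_1$ and the first $n-1$ of \eqref{weights}. Their common kernel is $\{1,\alpha_2^\vee(-1)\alpha_3^\vee(-1)\}=\mu$. A closed normal subgroup of $M$ which meets a maximal torus in a finite group is finite, hence central. So the kernel is $\mu$, as claimed.

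The torus $Z(L')^\circ Z(L)^\circ$ has dimension $3$, resp.\ $2$. It rescales the $3$, resp.\ $2$, differentials with finite kernel, so every rescaling occurs. Together with the changes of bases, this shows that $P'\times P$ acts transitively on $\cX$. The normal subgroup $N''\times N$ acts freely on $G^\circ$, because $N''\cap N=1$. Thus $N''\backslash G^\circ/N\to\cX$ is a bijective map of homogeneous spaces, hence an isomorphism.
\end{proof}

Let $H=\SL(E)\ltimes N$ and $Y=G/H$. The complexes $\Phi(g)$ descend to a complex $C_Y$ on $Y$, in which $E$ becomes the bundle $\cE_Y=G\times^HE$. A \emph{classifying map} for a reduced complex $C$ is a morphism $\gamma:U_T\to Y$ together with an isomorphism $\gamma^*\cE_Y\simeq\cE_T$ of determinant one which carries $\gamma^*C_Y$ to $C$.

\begin{proposition}\label{classify}
Every reduced complex \eqref{red} has a classifying map, unique up to left multiplication by an element of $N''(R_T)$.
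\end{proposition}

\begin{proof}
By Lemma~\ref{torsor}, classifying maps exist \'etale locally on $U_T^\circ$ and form a torsor under $N''$. This torsor is trivial. Indeed $U^\circ$ has no nontrivial \'etale double cover, since its Picard group vanishes and its units are squares. Moreover $N'$ is unipotent and $H^1(U_T^\circ,\cO)=0$. So on $U_T^\circ$ a classifying map $\gamma$ exists, and it is unique up to $N''(U_T^\circ)=N''(R_T)$.

Let $V\subset U_T$ be an affine open set on which $\cE_T$ has a frame of determinant one, and put $V^\circ=V\cap U_T^\circ$. The frame lifts $\gamma$ to a map $V^\circ\to G/N$. Since $H^1(V^\circ,\cO)=0$, this lifts to $g_V:V^\circ\to G$. As $G$ is affine, $g_V$ extends to $V$. The relations $\Phi(g_V)=C|_V$ and $g_V^{-1}g_{V'}\in H$ hold on schematically dense open sets, and so does the fact that the $\SL(E)$-component of $g_V^{-1}g_{V'}$ is the change of frame. Hence they hold everywhere, and $\gamma$ extends uniquely to $U_T$.
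\end{proof}

The successive quotients of the lower central series of $N$ are given by the grading of the Lie algebra by the coefficient of $\alpha_2$. As $\SL(E)$-modules they are
\begin{equation}\label{grading}
\fn_1=\wedge^3E,\qquad\fn_2=\wedge^6E,\qquad\text{and, for $n=8$ only,}\quad\fn_3=E .
\end{equation}
A torsor under $\overline H=H/[N,N]=\SL(E)\ltimes\wedge^3E$ is the same as a bundle $\cE$ of rank $n$ with trivialized determinant, together with a torsor under $\wedge^3\cE$. So the $H$-torsor $G\to Y$ gives a $G$-equivariant torsor under $\wedge^3\cE_Y$.

\begin{definition}
For $F_T\in\Res(T)$ we let
$$\eta(F_T)\in H^1(U_T,\wedge^3\cE_T)=H^1(U_T,\wedge^p\cF_T)$$
be the class of the pullback of this torsor by a classifying map.
\end{definition}

By equivariance, $\eta$ does not depend on the classifying map. It is compatible with any ring homomorphism carrying one of our complexes to another, since the pullback of a classifying map is a classifying map.

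\begin{lemma}\label{scale}
The class $\eta$ of a reduced complex is unchanged by constant changes of bases in $\SL_2\times\SL_6$, resp.\ $\SO(W)$. If each $d_i$ in \eqref{red} is multiplied by $z_i\in k^*$, then $\eta$ is multiplied by $z_2^{-6}z_3^4$ in case {\rm(C)}, and by $z_1z_2^{-2}$ in case {\rm(G)} with $n=8$.
\end{lemma}

\begin{proof}
The first operations are left translations. A rescaling replaces each $g_V$ by $t'g_Vt$, with $t'\in Z(L')^\circ$ and $t\in Z(L)^\circ$. This multiplies $\Phi_i$ by $\omega_i(t't)$ for $i=1,n$. It conjugates the cocycle $g_V^{-1}g_{V'}$ by $t$, so it multiplies $\eta$ by $\alpha_2(t)^{-1}=\alpha_2(t't)^{-1}$. Modulo the roots of $M$ we have $\alpha_2\equiv6\omega_7-4\omega_1$ in the first case, and $\alpha_2\equiv2\omega_8-\omega_1$ in the second \cite[Planches VI, VII]{B}.
\end{proof}

\section{Deformations of marked resolutions}

Fix a marked resolution $F_\bullet$ of $A$, and put $\eta_0=\eta(F_\bullet)$. Let $\Pair(T)$ be the set of pairs $(\varphi_T,\eta_T)$, where $\varphi_T$ is \emph{any} matrix over $R_T$ lifting $\varphi$, and $\eta_T\in H^1(U_T,\wedge^p\cF_T)$ is any class lifting $\eta_0$.

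\begin{theorem}\label{main}
The map $\Res\to\Pair$, $F_T\mapsto(\varphi_T,\eta(F_T))$, is smooth. Hence $\Def_{A/R}$ is smoothly equivalent to $\Pair$.
\end{theorem}

\begin{proof}
Let $T\to\overline T$ be small, let $\overline F\in\Res(\overline T)$, and let $(\varphi_T,\eta_T)$ lift its image. Choose a classifying map $\overline\gamma$ for $\overline F$. We regard it as an $H$-torsor $\overline{\mathcal P}$ on $U_{\overline T}$ together with a trivialization of the induced $G$-torsor.

The pair $(\cE_T,\eta_T)$ defines an $\overline H$-torsor on $U_T$ lifting $\overline{\mathcal P}/[N,N]$. We lift its structure group to $H$ along the lower central series, compatibly with $\overline{\mathcal P}$. By \eqref{grading} the obstructions lie in $H^2(U,\wedge^6\cE)$ and, if $n=8$, in $H^2(U,\cE)$. In case (C) we have $\wedge^6\cE=\cF^*$. In case (G) we have $\wedge^6\cE=\wedge^{n-6}\cF$ and $\cE=\cF^*$. All these groups vanish by Lemma~\ref{coh}(i) and the height conditions of Definition~\ref{marked}. So we get an $H$-torsor $\mathcal P$ on $U_T$ lifting $\overline{\mathcal P}$.

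The trivialization of the induced $G$-torsor extends from $\overline T$ to $T$, because $H^1(U,\cO)\otimes\operatorname{Lie}G=0$. We obtain a map $\gamma:U_T\to Y$ extending $\overline\gamma$. Then $C=\gamma^*C_Y$ is a complex of shape \eqref{red} which lifts the reduced complex of $\overline F$. Its bundle is the given $\cF_T$, and its class is $\eta_T$. It remains to show that $C$ comes from a lifting of $\overline F$ with block $\varphi_T$.

By \eqref{depth}, maps between free sheaves on $U_T$ are matrices over $R_T$, and $H^0(U_T,\cF_T)=R_T^{m+n}/\varphi_T(R_T^m)$. In case (C) the complex $C$ therefore gives $d_1$ and $d_2$, and gives the first two columns of $d_3$ modulo the image of $\varphi_T$. We choose these columns so that they lift those of $\overline F$.

In case (G) we must find $d_2=(\psi,\varphi_T,\chi)$. As before, $C$ gives $d_1$ and a map $\psi:W\otimes R_T\to R_T^{m+n}$ lifting that of $\overline F$. Since $C$ is a complex, $\psi\psi^*$ maps to zero in $\Sym^2\cF_T$. The sequence
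$$0\to\wedge^2\cO^m\to\cO^m\otimes\cO^{m+n}\to\Sym^2\cO^{m+n}\to\Sym^2\cF_T\to0$$
is exact, and $H^1(U_T,\cO)=0$. Hence there is a matrix $\chi$ with
$$d_2d_2^*=\psi\psi^*+\varphi_T\chi^*+\chi\varphi_T^*=0 .$$
It is unique up to $\wedge^2R_T^m$, and similarly over $\overline T$, so we may take it to lift the given block of $\overline F$. Composing with $d_1$ gives $d_1\chi\varphi_T^*=0$. As $\varphi_T^*$ is surjective on $U_T$, we get $d_1\chi=0$, and so $d_1d_2=0$.

The last assertion of the theorem follows from Lemma~\ref{res}.
\end{proof}

\begin{remark}\label{affine}
Two elements of $\Res(T)$ with the same $\varphi_T$ and the same reduction to $\overline T=T/k\epsilon$ have the form $F_T$ and $F_T+\epsilon v$. Here $v$ is a first order lifting of $F_\bullet$ which leaves $\varphi$ fixed. Let $\dot\eta(v)\in H^1(U,\wedge^p\cF)$ be the first order term of its class. Then
\begin{equation}\label{add}
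\eta(F_T+\epsilon v)=\eta(F_T)+\epsilon\,\dot\eta(v).
\end{equation}
To see this, consider $F_T+\epsilon'v$ over $T[\epsilon']/(\epsilon'^2,\epsilon'\fm_T)$. Its class is $\eta(F_T)+\epsilon'\dot\eta(v)$, as one checks by projecting to $T$ and to $k[\epsilon']/(\epsilon'^2)$. Now put $\epsilon'=\epsilon$. The same argument shows that $\dot\eta$ is $k$-linear.
\end{remark}

For isolated singularities the theorem takes a finite form. Suppose that $R$ is a power series ring and that $Q=\coker\varphi^*$ has finite length. Choose matrices $\varphi_1,\dots,\varphi_r$ whose classes span the vector space
$$\Hom(R^m,R^{m+n})/\operatorname{End}(R^{m+n})\,\varphi\simeq Q^{m+n}.$$
Put $S=k[[s_1,\dots,s_r]]$. We call $\varphi_S=\varphi+\sum s_i\varphi_i$ a \emph{versal perturbation} of $\varphi$. The module
$$D=\Sym^p_{R\widehat\otimes S}(\coker\varphi_S^*)$$
is finitely generated over $S$.

\begin{corollary}\label{isolated}
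Let $A$ be an isolated singularity of one of the following types:
\begin{itemize}
\item a Cohen--Macaulay surface of codimension $3$ with at most six equations;
\item a Gorenstein singularity of codimension $4$ and dimension $d\in\{1,2,3\}$.
\end{itemize}
Then $A$ has a marked resolution with $p=\dim R-2$ and $Q$ of finite length. Its class $\eta_0$ is a linear form on $D\otimes_Sk$. Up to a smooth factor, the versal base space of $A$ is the formal germ of $\Spec\Sym_S(D)$ at $\eta_0$.
\end{corollary}

\begin{proof}
The marked resolution exists by Lemma~\ref{exist}, with $n=d+5$ in the second case. By Lemma~\ref{coh}(ii), a $T$-point of the germ consists of a map $s:S\to T$ and a class $\eta_T$ with $(\varphi_s,\eta_T)\in\Pair(T)$. Consider triples $(s,\eta_T,\theta)$, where $\theta\in\mathrm{GL}_{m+n}(R_T)$ lifts the identity. They map smoothly to the germ. They also map to $\Pair$, by $(\theta\varphi_s,\eta_T)$, since $\theta$ does not change $Q_T$. This map is smooth, because $(s,\theta)\mapsto\theta\varphi_s$ is smooth by the choice of the $\varphi_i$.

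Finally $\Def_{A/R}$ and the versal base space both map smoothly to the functor of abstract deformations of $A$. Now apply Theorem~\ref{main} and Lemma~\ref{equiv}.
\end{proof}

\section{Determinantal singularities and the Hilbert scheme}

Let $\cA=(f_{ij})$ be a matrix with entries in $\fm$, and put $I=I_2(\cA)$, $J=I_1(\cA)$ and $A=R/I$. We assume that one of the following holds:
$$\begin{array}{llll}
\text{(C)}&\cA\text{ is }2\times4,&\hgt I=3,\ \hgt J\ge4,&(n,p)=(7,3);\\
\text{(G)}&\cA\text{ is }3\times3,&\hgt I=4,\ \hgt J\ge6,&(n,p)=(8,5).
\end{array}$$
In case (C) this says exactly that $A$ is good determinantal in the sense of \cite{K}. We call a deformation \emph{determinantal} if $I_T=I_2(\cA_T)$ for some lifting $\cA_T$ of $\cA$.

In both cases there is a marked resolution $F(\cA)$ with $m=1$ such that the entries of $\varphi$ are nonzero constant multiples of the $f_{ij}$. It suffices to define it for the generic matrix and to specialize. In case (C) we take the Eagon--Northcott complex. Its last module has basis $e_1^2,e_1e_2,e_2^2$, and we mark $e_1e_2$.

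In case (G) we take the Gulliksen--Neg\aa rd complex \cite[\S2.D]{BV}. Its middle module is $(\mathfrak{sl}_3\oplus\mathfrak{sl}_3)\otimes R$, and $d_2(\beta,\beta')=\beta\cA-\cA\beta'$. The generic resolution is pure, so its self-duality is constant and unique up to a scalar. Hence the quadratic form is $\SL_3\times\SL_3$-invariant, and so it is a combination of the two trace forms. Let $\zeta$ be a primitive cube root of unity and $\beta=\operatorname{diag}(\zeta,\zeta^2,\zeta^3)$. The vector $(\beta,-\beta)$ is isotropic, and its image has entries $(\zeta^i+\zeta^j)f_{ij}$. We mark it, and complete it to a hyperbolic plane consisting of pairs of diagonal matrices.

What distinguishes these resolutions is that their class vanishes.

\begin{proposition}\label{zero}
Let $F_T\in\Res(T)$ resolve $A_T$. If $A_T$ is determinantal, then $\eta(F_T)=0$. In particular $\eta_0=0$. The converse holds if $\hgt J\ge p+2$.
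\end{proposition}

\begin{proof}
If $A_T$ is determinantal, then $F_T=\theta\cdot F(\cA_T)$ for a change of bases $\theta$ lifting the identity, by Lemma~\ref{res}. So $F_T$ is the image, under a ring homomorphism, of a lifting of the generic resolution to an infinitesimal neighbourhood of $1$ in the group of changes of bases. For the generic matrix $h=n+1\ge p+3$. The class of any such lifting is therefore zero, by Lemma~\ref{coh}(i).

For the converse we first show that a first order lifting $v$ with $\varphi$ fixed and $\dot\eta(v)=0$ gives a determinantal deformation. Let $\gamma$ be the pullback of a classifying map of the generic resolution, with local liftings $g_V$ to $G$. Put $\fg_U=\operatorname{Lie}G\otimes\cO_U$, and let $\fn_U\subset\fg_U$ be the subbundle given locally by $\operatorname{Ad}(g_V)\operatorname{Lie}N$. By Proposition~\ref{classify}, $v$ has a classifying map lifting $\gamma$. It has local liftings $(1+\epsilon\xi_V)g_V$ in the same frames, and the $\xi_V$ define a section $\xi$ of $\fg_U/\fn_U$. We have an exact sequence
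$$\operatorname{Lie}G\otimes R\to H^0(U,\fg_U/\fn_U)\xrightarrow{\partial}H^1(U,\fn_U)\to0,$$
and $\dot\eta(v)$ is the image of $\partial\xi$ in $H^1(U,\wedge^3\cE)$. So $\partial\xi$ comes from $H^1(U,[\fn_U,\fn_U])$.

In case (C) we have $[\fn_U,\fn_U]=\cF^*$. In case (G) this bundle contains $\cF^*$ with quotient $\wedge^2\cF$, and $H^1(U,\wedge^2\cF)=0$. Thus $\partial\xi$ comes from $H^1(U,\cF^*)=R/J$. The generator of this module is pulled back from the generic case, where the same exact sequence holds. It follows that $\xi$ is an $R$-linear combination of sections pulled back from the generic case.

The change of $d_1$ depends $R$-linearly on $\xi$. In the generic case every section gives a first order deformation, by the second half of the proof of Theorem~\ref{main}. That deformation is determinantal, because the generic ring is rigid \cite[Thm.~15.10]{BV}. The determinantal first order deformations form an $R$-submodule of $\Hom(I,A)$, so $v$ is determinantal.

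Now suppose $\eta(F_T)=0$, and let $T\to\overline T$ be small. By induction the reduction of $F_T$ has the form $\overline\theta\cdot F(\cA_{\overline T})$. Lift it to $F'_T=\theta\cdot F(\cA_T)$. After adding a multiple of $\epsilon$ to $\cA_T$, we may assume that $F_T$ and $F_T'$ have the same $\varphi_T$. Then $F_T=F_T'+\epsilon v$, and $\epsilon\dot\eta(v)=0$ by \eqref{add}. Multiplication by $\epsilon$ is injective on $H^1(U,\wedge^p\cF)$ by Lemma~\ref{coh}(ii). Hence $\dot\eta(v)=0$, so the deformation given by $v$ comes from a first order change $\mathcal B$ of $\cA$. Then $I_T=I_2(\cA_T+\epsilon\mathcal B)$.
\end{proof}

\begin{corollary}\label{koszul}
Let $q=3$ in case {\rm(C)} and $q=2$ in case {\rm(G)}. Then $\Def_{A/R}$ is smoothly equivalent to the functor of pairs $(\cA_T,u)$, where $\cA_T$ is any lifting of $\cA$ and $u$ is a Koszul $q$-cycle on the entries of $\cA_T$ which reduces to $0$. If $\hgt J\ge p+3$, every deformation is determinantal. If $\hgt J=p+2$, some are not.
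\end{corollary}

\begin{proof}
Since boundaries lift, the functor of cycles maps smoothly to the functor of homology classes, which is $\Pair$ by Lemma~\ref{coh}(iii). The module $H_q$ of the $n+1$ entries is zero if $\hgt J\ge p+3$, and nonzero if $\hgt J=p+2$. Now use Theorem~\ref{main} and Proposition~\ref{zero}.
\end{proof}

We come to the two results announced first in the introduction. The resolution $F(\cA)$ is minimal at every point of $V(J)$, and elsewhere $I$ is locally a complete intersection. So $J$ is $\fm$-primary if and only if $A$ is a complete intersection off the origin.

\begin{theorem}\label{local}
Let $A=R/I_2(\cA)$ be an isolated singularity, where either $\cA$ is a $2\times4$ matrix over $k[[x_1,\dots,x_5]]$ and $\dim A=2$, or $\cA$ is a $3\times3$ matrix over $k[[x_1,\dots,x_7]]$ and $\dim A=3$. Suppose that the entries lie in $\fm$. Let $\cA_S$ be a versal perturbation of the column of entries, and put
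$$D=(R\,\widehat\otimes\,S)/I_1(\cA_S).$$
Up to a smooth factor, the versal base space of $A$ is the formal germ of $\Spec\Sym_S(D)$ at the origin. The determinantal deformations correspond to the zero section. They form an irreducible component, and there is always at least one other.
\end{theorem}

\begin{proof}
The ideal $J$ is $\fm$-primary and $\dim R=p+2$. Since $m=1$, the module $D$ is that of Corollary~\ref{isolated}, whose proof applies to our marked resolution. Proposition~\ref{zero} shows that $\eta_0=0$ and identifies the zero section.

The zero locus of the entries of $\cA_S$ is smooth of codimension $n+1>\dim R$, so $D$ is a torsion $S$-module. Hence the zero section is a component. It is not the only one, because $D\ne0$.
\end{proof}

\begin{example}
The answer depends only on $J$, since we may change the $n+1$ generators of $J$ by an invertible matrix. By Kleiman's transversality theorem, every $\fm$-primary ideal with at most $n+1$ generators occurs: take general linear combinations of polynomial generators as entries.

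Put $e=3$ in case (C) and $e=2$ in case (G). Suppose $R/J\simeq k[x]/(x^r)$. Then $D=S[x]/(g,h_1,\dots,h_e)$ up to smooth parameters, where $g$ is the generic monic polynomial of degree $r$ and the $h_i$ are generic of degree less than $r$. Identifying $S[x]/(g)$ with its $S$-dual, we get the equations
$$u\,h_1\equiv\dots\equiv u\,h_e\equiv0\pmod g,\qquad\deg u<r .$$
There are $r+1$ components. They are given by $g=g'g''$, $g'\mid h_i$, $g''\mid u$, with $\deg g'=0,\dots,r$. For $r=1$ we get the union of an $e$-space and a line, as in \cite{P} and \cite{A}. For $e=3$ these are, up to a smooth factor, the spaces $B(r)$ of \cite{JS}.
\end{example}

\begin{theorem}\label{hilb}
Let $X=\Proj(R/I_2(\cA))$ be a locally complete intersection, where $\cA$ is homogeneous with entries in $\fm$. Suppose that either $\cA$ is $2\times4$ and $X\subset\PP^4$ is a curve, or $\cA$ is $3\times3$ and $X\subset\PP^6$ is a surface. Put $\Delta=\sum\deg f_{ij}$, and let $\sigma=\Delta/2-5$, resp.\ $\sigma=2\Delta/3-7$. Let $\VV$ be the affine space of matrices with the same degrees as $\cA$, and let $Z\subset\VV\times R_\sigma^*$ be the scheme \eqref{intro2}.

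Up to a smooth factor, the Hilbert scheme at $(X)$ is formally isomorphic to $Z$ at $(\cA,0)$. The determinantal deformations correspond to $u=0$.
\end{theorem}

\begin{proof}
As $A$ has depth at least two, the local Hilbert functor is the functor of graded deformations of $A$ \cite{E}. Lemma~\ref{res} holds for graded liftings with the same proof. We need the graded form of Theorem~\ref{main}.

Grade $\cF$ so that $\varphi:R\to R^{n+1}$ has degree zero, and put $\delta=\Delta/2$, resp.\ $\delta=2\Delta/3$. The grading gives an action of $\lambda\in k^*$ on $\Res(T)$, whose fixed points are the graded liftings. We claim that
\begin{equation}\label{degree}
\eta(\lambda\cdot F_T)=\lambda^{\delta}\,\bigl(\lambda\cdot\eta(F_T)\bigr).
\end{equation}
The complex $\lambda\cdot F_T$ is obtained by substituting $\lambda x_i$ for $x_i$ and then making diagonal changes of bases. On each term of the reduced complex, write the change of basis as a scalar times a map of determinant one. The scalar is given by the mean degree of that term in the graded resolution of $A$.

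In case (C) the mean degrees of $\cO^2,\cF,\cO^6$ are $\Delta/2$, $5\Delta/14$, $\Delta/4$. The differentials are therefore rescaled by $z_3=\lambda^{-\Delta/7}$ and $z_2=\lambda^{-3\Delta/28}$, and Lemma~\ref{scale} gives the factor $\lambda^{\Delta/14}$. In case (G) the mean degrees of $W,\cF,\cO$ are $\Delta/3$, $5\Delta/24$, $0$. So $z_2=\lambda^{-\Delta/8}$ and $z_1=\lambda^{-5\Delta/24}$, and the factor is $\lambda^{\Delta/24}$. Our grading acts on $\det\cF$ by $\lambda^{-\Delta}$, so normalizing it to determinant one contributes a further factor $\lambda^{p\Delta/n}$ on $\wedge^p\cF$. Since $\frac1{14}+\frac37=\frac12$ and $\frac1{24}+\frac58=\frac23$, we get \eqref{degree}.

Thus a graded lifting has a class of degree $-\delta$. Conversely let $T\to\overline T$ be small, let $\overline F$ be graded, and let $(\varphi_T,\eta_T)$ be a lifting of its image with $\varphi_T$ homogeneous and $\eta_T$ of degree $-\delta$. By Theorem~\ref{main} and Remark~\ref{affine}, the liftings of $\overline F$ with this image form a nonempty affine space. It is stable under $k^*$ by \eqref{degree}, so it contains the degree zero part of each of its points. Hence the graded liftings map smoothly to the graded pairs.

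The part of $H^{p+1}(U,\cO)$ of degree $-\delta$ is dual to $R_{\delta-p-2}=R_\sigma$. By Lemma~\ref{coh}(ii), the graded pairs are therefore the $T$-points of $Z$ at $(\cA,0)$. Lemma~\ref{equiv} gives the first assertion. The second follows from the proof of Proposition~\ref{zero}, in which $\theta$ and $\mathcal B$ may be replaced by their parts of degree zero.
\end{proof}

\begin{corollary}
In Theorem~\ref{hilb}, the Hilbert scheme is smooth at $(X)$ if and only if $\dim(R/I_1(\mathcal B))_\sigma$ is constant for $\mathcal B\in\VV$ near $\cA$. In that case this number is the codimension of the determinantal locus.
\end{corollary}

\begin{proof}
The scheme $Z$ is the spectrum of the symmetric algebra of a coherent sheaf on $\VV$ with these fibres. Its tangent space at $(\cA,0)$ has dimension $\dim\VV+\dim(R/J)_\sigma$. The closure of the part of $Z$ over the generic point of $\VV$ is a component through $(\cA,0)$, and its dimension is $\dim\VV$ plus the generic rank. So smoothness forces the fibre dimension to be locally constant. Conversely, if it is locally constant, then $Z$ is a vector bundle near $\cA$.
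\end{proof}

\begin{example}
Let $\cA$ be a general $2\times4$ matrix with columns of degrees $1,1,1,2$. Then $\sigma=0$. So the Hilbert scheme is smooth at $(X)$, and the determinantal locus has codimension one. This agrees with a direct count. The curves have degree $7$ and genus $3$ in $\PP^4$ and move in a family of dimension $33$, while the determinantal ones depend on $32$ parameters.
\end{example}

\begin{example}
Let $\cA$ be a $2\times4$ matrix of quadrics, so that $X\subset\PP^4$ has degree $32$ and genus $65$. With the help of a computer calculation, it is shown in \cite{K} that these curves form a generically smooth component of dimension $101$. We can now describe the Hilbert scheme at every locally complete intersection member of this family.

Here $\sigma=3$. So $u$ is a cubic form, and $Z\subset\mathbb A^{120}\times\mathbb A^{35}$ is given by the $40$ equations saying that the eight quadrics are apolar to $u$. The part of $Z$ where $u$ has exactly $r$ essential variables is irreducible of dimension
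$$r(5-r)+\binom{r+2}{3}+8(15-r).$$
For $r=2,3,4,5$ this is $114,112,112,115$. For $r=1$ the quadrics have a common zero, which does not happen near $\cA$. Every component of $Z$ has dimension at least $155-40=115$.

Hence the Hilbert scheme is singular at $(X)$ if and only if the eight quadrics do not generate all cubic forms. In that case it has the determinantal branch, of dimension $101$, and all its other branches have dimension $101-(120-115)=96$. This happens at smooth curves, for instance when the entries are general linear combinations of $x_0^2,\dots,x_4^2$.
\end{example}

\end{document}
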